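\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FPA}{\mathsf{FPA}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoA}{\mathsf{PoA}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof that First Price Auction is $1-1/e^{2}$ Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jin and Lu that the Price of Anarchy of first-price auctions with independent values is $1-1/e^{2}$. The proof bounds the welfare loss of an arbitrary equilibrium by a one-dimensional integral, and bounds that integral by the AM--GM inequality.
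\end{abstract}

\section{Introduction}

The game-theoretic study of the first-price auction goes back to Vickrey \cite{V61}. One item is for sale, bids are sealed, and a highest bidder buys the item at her own bid. Bidders therefore bid below their values. If all of them follow the same increasing rule, the item still goes to the person who wants it most. Bidders with different value distributions, however, follow different rules, and a lower value can beat a higher one. The question is how much welfare can be lost in this way.

The model is as follows. There are $n\ge1$ bidders with independent nonnegative values $v_i\sim V_i$. Bidder $i$ sees only $v_i$ and submits a bid $b_i=s_i(v_i)\ge0$, possibly using private randomness. Ties are resolved by an arbitrary, possibly randomized, rule that depends only on the bids. Let $\pi_i(b)$ be the probability that bidder $i$ wins if she bids $b$ while the others follow their strategies, and let $u_i(v,b)=(v-b)\,\pi_i(b)$.

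\begin{definition}[Equilibria]\label{def:bne}
The strategies form a \emph{Bayesian Nash equilibrium} if $\E_{s_i}[u_i(v,s_i(v))]\ge u_i(v,b)$ for every bidder $i$, every $v$ in the support of $V_i$, and every $b\ge0$.
\end{definition}

\begin{definition}[Price of Anarchy]
Let $\OPT=\E[\max_i v_i]$, and let $\FPA$ be the expected value of the winner. The \emph{Price of Anarchy} $\PoA$ is the infimum of $\FPA/\OPT$ over all $n$, all value distributions with $0<\OPT<\infty$, all tie-breaking rules, and all equilibria.
\end{definition}

Syrgkanis and Tardos \cite{ST13} showed that $\PoA\ge1-1/e$, and Hoy, Taggart and Wang \cite{HTW18} raised this to about $0.743$. An example of Hartline, Hoy and Taggart \cite{HHT14} gave an upper bound of about $0.869$. Jin and Lu then determined the exact answer.

\begin{theorem}[Tight $\PoA$; Jin and Lu \cite{JL23}]\label{thm:main}
$\PoA=1-1/e^{2}$.
\end{theorem}

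Recent work on procurement \cite{PC26} and on nearly independent values \cite{TEA26} builds on this theorem. Its original proof is long, and we know of no other. This paper gives a short one in the same generality. Distributions may have atoms and unbounded supports, strategies may be mixed, and overbidding is allowed. The proof uses no result from the auction literature.

\subsection{Technical overview}

We fix one equilibrium and never modify it. Let $v^*$ be the highest value and let $\calB$ be the CDF of the highest bid. Let $h_j$ be the logarithmic derivative of bidder $j$'s bid CDF, and put $h=\sum_j h_j=\calB'/\calB$.

\paragraph{The loss at one bid (Section~\ref{sec:loss}).}
Suppose that the item is misallocated at bid $x$, and that bidder $i$ holds the highest value $m$. Two incentive constraints limit the damage. The winner does not want to lower her bid, so her value is at least $x+1/h$. Bidder $i$ would not gain by raising her bid from $x$, so her opponents' total rate $h-h_i$ is at most $1/(m-x)$. The size of the loss times its rate is thus at most
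\[
\Bigl(m-x-\frac1h\Bigr)\cdot\frac1{m-x}=1-\frac1{h\cdot(m-x)}.
\]

\paragraph{Decoupling values from bids (Section~\ref{sec:decouple}).}
This bound increases with $m$, and conditioning on all bids being at most $x$ makes $v^*$ stochastically smaller. We may therefore replace $m$ by an unconditioned copy of $v^*$. The individual bidders then disappear from the problem, and only the function $\calB$ remains.

\paragraph{A one-dimensional inequality (Section~\ref{sec:ineq}).}
Normalize $m=1$. We look for a nondecreasing function $\ell\ge0$ such that $1-\frac1{h\cdot(1-x)}\le\ell'+h\ell$ for all $h>0$. The loss density is then at most $(\ell\calB)'$, so the total loss is at most $\sup\ell$. By AM--GM it suffices that $\ell'\ge1-2\sqrt{\ell/(1-x)}$. The solution of the corresponding equation starting from $\ell(0)=0$ levels off at $1/e^2$.

\paragraph{Comparison with previous techniques.}
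Jin and Lu \cite{JL23} transform an arbitrary equilibrium into one with a single high-value bidder and a continuum of small bidders. This takes eight reductions, four of which are iterated, and the resulting problem is solved by the calculus of variations. The three steps above replace all of this. From their work we keep the viewpoint of bid distributions, the auxiliary function $x+1/h$ (the mapping of their pseudo bidder), and the extremal curve $\beta$ below. The integral in Lemma~\ref{lem:ineq} is essentially the objective of their final optimization. The example in Section~\ref{sec:upper} is theirs up to a minor change, and its shape comes from \cite{HHT14}.

Our accounting of the loss is closest to that of Hoy, Taggart and Wang \cite{HTW18}. They also compare the incentives of the winner and the highest-value bidder by cancelling their common opponents, as we do in Lemma~\ref{lem:raise}, and they use the nested events behind Lemma~\ref{lem:decouple}. What is new here is the pointwise bound of Lemma~\ref{lem:rate}, its combination with decoupling, and the certificate $\ell$. Such certificates are a classical device in optimal control.

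\section{Structural Results}\label{sec:structure}

This section collects basic properties of equilibria. Versions of them are well known \cite{L99,MR00,CH13,JL23}, and we prove the ones we need.

Fix an equilibrium. Let $B_i$ be the CDF of $b_i$, and put
\[
\calB=\prod_k B_k,\qquad \calB_{-i}=\prod_{k\ne i}B_k,\qquad
v^*=\max_k v_k,\qquad b^*=\max_k b_k,\qquad
\gamma=\inf\{b:\calB(b)>0\}.
\]
Thus $b^*\ge\gamma\ge0$ almost surely. Under any tie-breaking rule,
\begin{equation}\label{eq:sandwich}
\calB_{-i}(y)\le\pi_i(b)\le\calB_{-i}(b)\qquad\text{for }0\le y<b.
\end{equation}
In particular, $\pi_i(b)>0$ for $b>\gamma$. Call $(v,b)$ an \emph{optimal pair} of bidder $i$ if $b$ maximizes $u_i(v,\cdot)$. By Definition~\ref{def:bne}, $(v_i,b_i)$ is almost surely an optimal pair.\footnote{The optimal pairs form a Borel set, since $\pi_i$ is monotone and $\sup_b u_i(v,b)$ is continuous in $v$.}

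\subsection{Best responses and bid distributions}

\begin{lemma}[Optimal pairs]\label{lem:pairs}
Let $(v,b)$ be an optimal pair of bidder $i$ with $v>\gamma$ or $b>\gamma$. Then:
\begin{enumerate}
\item[(a)] $v>\max(b,\gamma)$ and $\pi_i(b)=\calB_{-i}(b)>0$.
\item[(b)] $(v-b)\,\calB_{-i}(b)\ge(v-y)\,\calB_{-i}(y)$ for all $y\ge0$.
\item[(c)] Every optimal pair $(v',b')$ of bidder $i$ with $b'<b$ has $v'\le v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b>\gamma$, then $\pi_i(b)>0$, and hence $v\ge b$ because bidding $0$ gives nonnegative utility. So $v>\gamma$ in either case. A bid in $(\gamma,v)$ gives positive utility, so $v>b$ and $\pi_i(b)>0$.

For $y<v$, deviations that decrease to $y$ show, by \eqref{eq:sandwich}, that $(v-b)\pi_i(b)\ge(v-y)\calB_{-i}(y)$. For $y\ge v$ this is trivial. Taking $y=b$ gives $\pi_i(b)=\calB_{-i}(b)$, which proves (a) and (b).

In (c) we have $\pi_i(b')<\pi_i(b)$, since otherwise $b'$ would be strictly better than $b$ at value $v$. Adding $u_i(v,b)\ge u_i(v,b')$ and $u_i(v',b')\ge u_i(v',b)$ gives $(v-v')(\pi_i(b)-\pi_i(b'))\ge0$.
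\end{proof}

\begin{lemma}[Ties]\label{lem:ties}
Almost surely:
\begin{enumerate}
\item[(a)] Every bidder with $v_i>\gamma$ bids $b_i\ge\gamma$, and she wins if $b_i=b^*$.
\item[(b)] If $b^*>\gamma$, the highest bidder is unique.
\item[(c)] If $b^*=\gamma$, the winner has value $v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $(v_i,b_i)$ with $v_i>\gamma$. The event $b_i=b^*$ has probability $\calB_{-i}(b_i)$, and its subevent that $i$ wins has probability $\pi_i(b_i)$. By Lemma~\ref{lem:pairs}(a) these are equal and positive. Together with $b^*\ge\gamma$, this gives (a). Item (b) follows, because bids above $\gamma$ come from values above $\gamma$ and only one bidder can win.

If $v^*>\gamma$, then (c) follows from (a). If $v^*\le\gamma$, note that an optimal pair with $v<b$ has $\pi_i(b)=0$. So the winner's value is almost surely at least her bid $\gamma$, and thus equals $v^*$.
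\end{proof}

\begin{lemma}[Bid distributions]\label{lem:lip}
For every $c>\gamma$, each $B_j$ is Lipschitz on $[c,\infty)$.
\end{lemma}

\begin{proof}
Fix $a\in(\gamma,c)$ and let $\delta=(c-a)\calB(a)>0$. Let $(v,p)$ be an optimal pair of any bidder $i$, with $p\ge c$. Lemma~\ref{lem:pairs}(b) at $y=a$ gives $v-p\ge\delta$. At $y=z\ge p$ it gives $(v-p)(\calB_{-i}(z)-\calB_{-i}(p))\le z-p$. Hence
\begin{equation}\label{eq:oneside}
\calB_{-i}(z)-\calB_{-i}(p)\le(z-p)/\delta\qquad\text{for all }z\ge p.
\end{equation}

Now fix $c\le y<z$. Let $Q$ be the set of bids in $(y,z]$ that occur in an optimal pair of bidder $j$ and at which $\calB_{-j}$ is continuous. By Lemma~\ref{lem:ties}(b), $B_j$ and $\calB_{-j}$ have no common atom above $\gamma$. So, almost surely, $b_j\in(y,z]$ implies $b_j\in Q$.

Take $q\in Q$. Lemma~\ref{lem:pairs}(a,b) gives $\calB_{-j}(q)>\calB_{-j}(y)$. Since $\calB_{-j}$ is continuous at $q$, some bidder $i\ne j$ has an optimal pair $(v,p)$ with $y<p<q$. By \eqref{eq:oneside},
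\[
\calB(c)\cdot\Pr[q\le b_j\le z]
\le\bigl(B_j(z)-B_j(p)\bigr)\prod_{k\ne i,j}B_k(p)
\le\calB_{-i}(z)-\calB_{-i}(p)\le\frac{z-y}{\delta}.
\]
Taking the supremum over $q\in Q$ gives $B_j(z)-B_j(y)\le(z-y)/(\delta\calB(c))$. If $Q$ is empty, the left side is zero.
\end{proof}

\subsection{Bid-to-value mappings}

By Lemma~\ref{lem:lip} and right-continuity, each $B_j$ is continuous on $[\gamma,\infty)$, and $b_j$ has density $B_j'$ on $(\gamma,\infty)$. At any $x>\gamma$ where all the $B_k$ are differentiable, define
\[
h_j(x)=\frac{B_j'(x)}{B_j(x)},\qquad
h(x)=\sum_k h_k(x)=\frac{\calB'(x)}{\calB(x)},\qquad
\varphi_j(x)=x+\frac1{h(x)-h_j(x)},
\]
with $1/0=\infty$. Call such a point $x$ \emph{regular} if $(\varphi_j(x),x)$ is an optimal pair of every bidder $j$ with $h_j(x)>0$.

\begin{lemma}[First-order condition]\label{lem:foc}
Almost surely, $v_j=\varphi_j(b_j)$ whenever $b_j>\gamma$. Lebesgue-almost every $x>\gamma$ is regular.
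\end{lemma}

\begin{proof}
Let $(v,x)$ be an optimal pair of bidder $j$, where $x>\gamma$ and all the $B_k$ are differentiable at $x$. By Lemma~\ref{lem:pairs}(b), $(v-x)\calB_{-j}'(x)=\calB_{-j}(x)>0$, which says that $v=\varphi_j(x)$. The points of non-differentiability form a Lebesgue-null set and $b_j$ has a density above $\gamma$, so the first claim follows. Consequently, $b_j$ almost surely avoids the set of $x>\gamma$ for which $(\varphi_j(x),x)$ is not an optimal pair. The density $B_j'$ therefore vanishes almost everywhere on that set.
\end{proof}

\section{Lower Bound Analysis}\label{sec:lower}

This section proves that $\OPT-\FPA\le\OPT/e^2$. Write $z^+=\max(z,0)$. For a regular point $x$ and a value $m\ge0$, define
\[
g_x(m)=
\begin{cases}
1-\dfrac1{h(x)\,(m-x)}&\text{if }h(x)\,(m-x)>1,\\[2mm]
0&\text{otherwise.}
\end{cases}
\]
The function $g_x$ is nondecreasing and takes values in $[0,1]$.

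\subsection{The loss at one bid}\label{sec:loss}

We first show that a bidder who can be outbid at $x$ by a lower value would not gain by raising her bid from $x$. This needs an argument, because $x$ need not be her own bid.

\begin{lemma}[Raising the bid]\label{lem:raise}
Let $x$ be regular, and let $(m,a)$ be an optimal pair of bidder $i$ with $\gamma\le a\le x$. If some bidder $j$ has $h_j(x)>0$ and $\varphi_j(x)<m$, then $\varphi_i(x)\ge m$.
\end{lemma}

\begin{proof}
Put $w=\varphi_j(x)$. Then $(w,x)$ is an optimal pair of bidder $j$, and $\gamma<x<w<m$. Let $f(y)=(m-y)\calB_{-i}(y)$, and call $y$ \emph{stable} if $f(y)\ge f(z)$ for all $z\ge y$. It suffices to show that $x$ is stable. Indeed, then $f'(x)\le0$, that is, $(m-x)(h(x)-h_i(x))\le1$.

The point $a$ is stable by Lemma~\ref{lem:pairs}(b). So is every $y>a$ that occurs in an optimal pair $(v,y)$ of bidder $i$. For such a pair, $v\ge m$ by Lemma~\ref{lem:pairs}(c), and so for $z\ge y$,
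\[
f(y)-f(z)=\bigl[(v-y)\calB_{-i}(y)-(v-z)\calB_{-i}(z)\bigr]+(v-m)\bigl[\calB_{-i}(z)-\calB_{-i}(y)\bigr]\ge0.
\]

Since $f$ is continuous on $[\gamma,\infty)$, there is a largest stable point $y\in[a,x]$. Suppose that $y<x$. Then bidder $i$ almost surely does not bid in $(y,x]$, so $B_i(y)=B_i(x)$. Multiplying $f(y)\ge f(x)$ by this number gives
\[
(m-y)\,\calB(y)\ge(m-x)\,\calB(x).
\]
Lemma~\ref{lem:pairs}(b) for bidder $j$, together with $B_j(x)\ge B_j(y)$, gives
\[
(w-x)\,\calB(x)\ge(w-y)\,\calB(y).
\]
Hence $\frac{m-x}{m-y}\le\frac{\calB(y)}{\calB(x)}\le\frac{w-x}{w-y}$, which is impossible when $y<x<w<m$.
\end{proof}

\begin{lemma}[Loss rate]\label{lem:rate}
Let $x$ be regular. Almost surely on the event $b^*\le x$,
\[
\sum_j h_j(x)\,\bigl(v^*-\varphi_j(x)\bigr)^+\le g_x(v^*).
\]
\end{lemma}

\begin{proof}
We suppress the argument $x$. Let bidder $i$ have the highest value $m=v^*$. We may assume that the sum is positive, so some $j$ has $h_j>0$ and $x+1/h\le\varphi_j<m$. In particular $m>\gamma$, so $\gamma\le b_i\le x$ by Lemma~\ref{lem:ties}(a). Lemma~\ref{lem:raise} now gives $\varphi_i\ge m$.

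This inequality says both that the $i$th term of the sum vanishes and that $h-h_i\le1/(m-x)$. Since $\varphi_k\ge x+1/h$ for every $k$, the sum is at most
\[
(h-h_i)\Bigl(m-x-\frac1h\Bigr)\le1-\frac1{h\,(m-x)}=g_x(m).\qedhere
\]
\end{proof}

\subsection{Decoupling values from bids}\label{sec:decouple}

\begin{lemma}[Decoupling]\label{lem:decouple}
For every regular $x$, we have $\E[g_x(v^*)\,\one(b^*\le x)]\le\calB(x)\,\E[g_x(v^*)]$.
\end{lemma}

\begin{proof}
Fix $m\ge0$. By Lemma~\ref{lem:pairs}(c), the events $\{v_i\le m,\ b_i>x\}$ and $\{v_i>m,\ b_i\le x\}$ cannot both have positive probability. So one of $\{v_i\le m\}$ and $\{b_i\le x\}$ contains the other, up to a null set. By independence across bidders,
\[
\Pr[v^*\le m,\ b^*\le x]=\prod_i\min\bigl(\Pr[v_i\le m],\,B_i(x)\bigr)\ge\Pr[v^*\le m]\cdot\calB(x).
\]
Thus conditioning on $b^*\le x$ makes $v^*$ stochastically smaller. The claim follows because $g_x$ is nondecreasing.
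\end{proof}

\begin{lemma}[Welfare loss]\label{lem:loss}
$\displaystyle\OPT-\FPA\le\E\Bigl[\int_\gamma^\infty\calB(x)\,g_x(v^*)\dd x\Bigr]$.
\end{lemma}

\begin{proof}
Let $v^*_{-j}$ and $b^*_{-j}$ be the highest value and the highest bid among the bidders other than $j$, taken to be $0$ if $n=1$. By Lemma~\ref{lem:ties}(c), nothing is lost when $b^*=\gamma$. By Lemmas~\ref{lem:ties}(b) and~\ref{lem:foc}, a bid $b_j=x>\gamma$ wins exactly when $b^*_{-j}\le x$, and the loss is then $(v^*_{-j}-\varphi_j(x))^+$, both almost surely. Therefore
\begin{align*}
\OPT-\FPA
&=\int_\gamma^\infty\sum_j B_j'(x)\,\E\bigl[(v^*_{-j}-\varphi_j(x))^+\,\one(b^*_{-j}\le x)\bigr]\dd x\\
&=\int_\gamma^\infty\sum_j h_j(x)\,\E\bigl[(v^*_{-j}-\varphi_j(x))^+\,\one(b^*\le x)\bigr]\dd x\\
&\le\int_\gamma^\infty\E\bigl[g_x(v^*)\,\one(b^*\le x)\bigr]\dd x
\;\le\;\int_\gamma^\infty\calB(x)\,\E[g_x(v^*)]\dd x.
\end{align*}
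The second step holds because the event $b_j\le x$ has probability $B_j(x)$ and is independent of the other bidders. The third uses $v^*_{-j}\le v^*$ and Lemma~\ref{lem:rate}, and the fourth is Lemma~\ref{lem:decouple}. Tonelli's theorem finishes the proof.
\end{proof}

\subsection{A one-dimensional inequality}\label{sec:ineq}

Both the next lemma and Section~\ref{sec:upper} use the curve
\[
\beta(t)=1-t^2e^{2-2t}\quad(1\le t\le2),\qquad\text{with}\qquad\beta'(t)=2t(t-1)e^{2-2t}.
\]
It increases strictly from $\beta(1)=0$ to $\beta(2)=\lambda:=1-4/e^2$.

\begin{lemma}[Integral inequality]\label{lem:ineq}
For every $m\ge0$, we have $\displaystyle\int_\gamma^\infty\calB(x)\,g_x(m)\dd x\le\frac m{e^2}$.
\end{lemma}

\begin{proof}
The integrand vanishes for $x\ge m$, so assume $m>\gamma$. We will use only that $\calB$ is nondecreasing with values in $(0,1]$ on $(\gamma,\infty)$, and that $\gamma\ge0$. Replacing $\calB(x)$ by $\calB(mx)$ and $\gamma$ by $\gamma/m$ divides the integral by $m$ and reduces the claim to the case $m=1$.

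Define a continuous function $\ell$ on $[0,1]$ by
\[
\ell(\beta(t))=(t-1)^2e^{2-2t}\quad\text{for }1\le t\le2,\qquad
\ell(x)=e^{-2}\quad\text{for }\lambda\le x\le1,
\]
and put $r(x)=\sqrt{\ell(x)/(1-x)}$ for $x<1$. At $x=\beta(t)$ with $1<t<2$, we have $r=1-1/t$ and
\[
\ell'=\frac{2(t-1)(2-t)e^{2-2t}}{2t(t-1)e^{2-2t}}=\frac2t-1=1-2r>0.
\]
For $\lambda<x<1$, we have $r\ge1/2$ and $\ell'=0$. So $\ell$ is nondecreasing, $0\le\ell\le e^{-2}$, and $\ell'\ge1-2r$ almost everywhere.

When $h>0$, the AM--GM inequality gives $h\ell+\frac1{h\,(1-x)}\ge2r$, and hence
\[
1-\frac1{h\,(1-x)}\le1-2r+h\ell\le\ell'+h\ell.
\]
Since $\ell'+h\ell$ is always nonnegative, we get $\calB(x)\,g_x(1)\le\calB\ell'+\calB'\ell=(\ell\calB)'(x)$ for almost every $x\in(\gamma,1)$. The function $\ell\calB$ is nondecreasing with values in $[0,e^{-2}]$, so the integral of its derivative is at most $e^{-2}$.
\end{proof}

Lemmas~\ref{lem:loss} and~\ref{lem:ineq} give $\OPT-\FPA\le\E[v^*]/e^2=\OPT/e^2$. This proves $\PoA\ge1-1/e^2$.

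\section{Upper Bound Analysis}\label{sec:upper}

The following instances are those of Jin and Lu \cite[Section~6]{JL23}, in the variant where the strong bidder has a constant value.

\begin{example}[Worst-case instances]\label{ex}
Define two CDFs on $[0,\lambda]$, each with a single atom at $0$, by
\[
H(\beta(t))=\frac{t^2}4,\qquad L(b)=\frac{4/e^2}{1-b},\qquad\text{so that}\qquad L(\beta(t))=\frac{4e^{2t-4}}{t^2}.
\]
Fix $k\ge2$. One \emph{strong} bidder has value $1$, draws her bid from $H$, and wins all her ties. Each of $k$ \emph{weak} bidders independently draws $t\in[1,2]$ from the CDF $L(\beta(t))^{1/k}$, bids $\beta(t)$, and has value
\[
w(t)=1-t^2e^{2-2t}\cdot\frac{k+1-t}{(k-1)t+1}.
\]
The two factors of the product are positive and strictly decreasing on $[1,2]$, and both equal $1$ at $t=1$. So $w$ increases strictly from $0$ and stays below $1$, and a weak bidder's strategy is $\beta\circ w^{-1}$.
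\end{example}

\begin{lemma}[Equilibrium]\label{lem:eq}
The strategies in Example~\ref{ex} form an equilibrium.
\end{lemma}

\begin{proof}
The bid $\lambda$ wins with probability $1$, so we need only consider bids in $[0,\lambda]$. The highest weak bid has CDF $L$. Every such bid $b$ thus gives the strong bidder the same utility $(1-b)L(b)=4/e^2$.

Let $G(t)=H(\beta(t))\,L(\beta(t))^{1-1/k}$. A weak bidder who bids $\beta(t)$ wins with probability $G(t)$ if $t>1$, and never wins if $t=1$. Direct computation gives
\[
\frac{G'(t)}{G(t)}=\frac2t+\Bigl(1-\frac1k\Bigr)\Bigl(2-\frac2t\Bigr)=\frac{2((k-1)t+1)}{kt},
\qquad
\beta(t)+\beta'(t)\,\frac{G(t)}{G'(t)}=w(t).
\]
Hence $\frac{\mathrm d}{\mathrm dt}\bigl[(v-\beta(t))G(t)\bigr]=(v-w(t))\,G'(t)$. As $w$ is increasing, the bid $\beta(t_0)$ is optimal at the value $v=w(t_0)$ for every $t_0>1$. At the value $w(1)=0$, bidding $0$ is optimal as well.
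\end{proof}

\begin{lemma}[Welfare]\label{lem:welfare}
In Example~\ref{ex}, $\OPT=1$ and $\FPA\le1-(1-1/k)/e^2$.
\end{lemma}

\begin{proof}
The strong bidder always has the highest value, so $\OPT=1$. If the highest weak bid is $\beta(t)>0$, it wins with probability $H(\beta(t))$, and the loss is then $1-w(t)$. Since $H(\beta(t))\cdot\frac{\mathrm d}{\mathrm dt}L(\beta(t))=e^{2t-4}(2-2/t)$,
\begin{align*}
1-\FPA
&=\int_1^2(1-w(t))\,e^{2t-4}\Bigl(2-\frac2t\Bigr)\dd t\\
&=\frac1{e^2}\int_1^2 2(t-1)\Bigl(1-\frac{(t-1)^2}{(k-1)t+1}\Bigr)\dd t
\;\ge\;\frac{1-1/k}{e^2}.\qedhere
\end{align*}
\end{proof}

Letting $k\to\infty$ in Lemmas~\ref{lem:eq} and~\ref{lem:welfare} gives $\PoA\le1-1/e^2$. Together with Section~\ref{sec:lower}, this proves Theorem~\ref{thm:main}.

\end{document}
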